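\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dya}{\mathcal{D}}
\newcommand{\al}{{\boldsymbol{\alpha}}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{The Eliashberg--Gromov theorem for rough differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a symplectic homeomorphism $(Q,P)$, that is, a homeomorphism which is a uniform limit of canonical transformations, solves the equation $\sum_i \dd P^i\wedge \dd Q^i=\sum_i \dd p^i\wedge \dd q^i$ in the sense of Young integration whenever the H\"older exponents of $Q^i$ and $P^i$ add up to more than one. In particular, every symplectic homeomorphism of class $C^\alpha$ with $\alpha>1/2$ preserves the symplectic area of every smooth disc. The map may be nowhere differentiable, and no H\"older bound is assumed on the approximating sequence. This extends the Eliashberg--Gromov rigidity theorem to rough differential forms and gives, in this class, a positive answer to a question of Buhovsky and Opshtein on submanifolds. The condition on the exponents is sharp: we construct counterexamples in which their sum equals one.
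\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A diffeomorphism $\varphi\colon(q,p)\mapsto(Q,P)$ of $\R^{2n}$ is canonical, or symplectic, when it solves the exterior differential system
\begin{equation}\label{eq:system}
\sum_{i=1}^n \dd P^i\wedge \dd Q^i=\sum_{i=1}^n \dd p^i\wedge \dd q^i=:\omega ,
\end{equation}
that is, when $\int_\gamma P\cdot \dd Q=\int_\gamma p\cdot \dd q$ for every smooth loop $\gamma$. Homeomorphisms that are uniform limits of such maps are called symplectic as well, although their definition does not say that they solve~\eqref{eq:system} in any sense. If $Q\in C^\alpha$ and $P\in C^\beta$ with $\alpha+\beta>1$, then $\int_\gamma P\cdot\dd Q$ exists as a Young integral, and the left hand side of~\eqref{eq:system} is a well-defined ``rough'' $2$-form. There is however no evident relation between this form and the approximating maps, because area is not continuous under uniform convergence: a circle of radius $k^{-1/2}$ run $k$ times shrinks to a point and keeps enclosing the area $\pi$. One is thus led to ask whether a H\"older symplectic homeomorphism is a rough solution of~\eqref{eq:system}. We show that it always is.

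\subsection*{Known results}

\subsubsection*{Rough forms}
The integral of Young~\cite{young} was extended to H\"older $k$-forms by Z\"ust~\cite{zust}. Stepanov and Trevisan~\cite{ST} derived the cases $k\le2$ from a sewing lemma for functions of simplices, which generalizes that of~\cite{gubinelli,FdlP}, and they proposed the study of rough exterior differential systems as a long-term goal of the theory. Solutions of such systems are stable under uniform convergence \emph{with bounded H\"older norms}. Without these bounds, ``pure area'' correctors may appear in the limit~\cite[Section~5]{ST}.

\subsubsection*{Rigidity at points of differentiability}
By the theorem of Eliashberg and Gromov~\cite{eliashberg,gromov}, a diffeomorphism which is a uniform limit of symplectic diffeomorphisms is symplectic. The proof by capacities~\cite{EH}, \cite[Section~2.2]{HZ} shows more, namely that the differential of a symplectic homeomorphism is symplectic wherever it exists. Together with Rademacher's theorem, this settles our question for Lipschitz maps. The argument rests on a blow-up to a linear map, which a H\"older map need not have at any point, and we know of no earlier answer for any exponent less than one.

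\subsubsection*{Rigidity and flexibility on submanifolds}
Buhovsky and Opshtein~\cite[Question~3]{BO} asked for a relative version of the Eliashberg--Gromov theorem: if a symplectic homeomorphism restricts to a diffeomorphism between two smooth submanifolds, does the restriction preserve $\omega$? They proved that it does for submanifolds of codimension two and, building on~\cite{LS,opshtein,HLS}, for coisotropic ones. They also proved that in general it does not. A symplectic homeomorphism of $\R^6$ can act as $\frac12\Id$ on a symplectic disc~\cite{BO}, and can take a symplectic disc to an isotropic one~\cite{BO2}. Thus area can really be lost in the limit.

\subsection*{Rigidity of the rough symplectic form}

\subsubsection*{The Young range}
Our main result (Theorem~\ref{thm:main}) states that a symplectic homeomorphism with $Q^i\in C^{\alpha_i}$, $P^i\in C^{\beta_i}$ and
\begin{equation}\label{eq:young-range}
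\alpha_i+\beta_i>1,\qquad i=1,\ldots,n,
\end{equation}
satisfies~\eqref{eq:system}. The question of Buhovsky and Opshtein has therefore a positive answer, for \emph{all} submanifolds, when the homeomorphism is of class $C^\alpha$ with $\alpha>1/2$. Such a homeomorphism also has an action function, and lifts to a H\"older map of the Heisenberg group.

\subsubsection*{Sharpness}
For all positive $\alpha,\beta$ with $\alpha+\beta=1$ we find a symplectic homeomorphism with $Q\in C^\alpha$, $P\in C^\beta$ and a smooth loop along which the Riemann sums of $P\cdot\dd Q$ converge, but to the wrong value (Theorem~\ref{thm:critical}). Condition~\eqref{eq:young-range} is also the threshold for the question of Buhovsky and Opshtein, in which no rough integral appears: an isotropic square can be mapped \emph{linearly} onto a symplectic one while $\min_i(\alpha_i+\beta_i)$ is arbitrarily close to one (Theorem~\ref{thm:smooth}). These examples are compositions of two or three shears. They are built on Whitney's discovery~\cite{whitney} that a function may be nonconstant on a curve of critical points.

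\subsubsection*{Shifted trajectories}
The area of a loop can be read from the Hamiltonian of a periodic flow having that loop as a trajectory, and Hamiltonians, unlike areas, behave well under uniform limits. This much is familiar from $C^0$ Hamiltonian dynamics~\cite{OM,HLS}. The obstacle is that the approximating trajectories have no common H\"older bound. We therefore replace them by other curves. On each dyadic time interval we let the Hamiltonian be translated, at a cost proportional to the length of the translation. The critical points of the resulting action functional satisfy a H\"older bound automatically. Since dyadic intervals are nested, no translation occurs for a flow which already obeys that bound. A minimax comparison then shows that the translations cost little for all nearby Hamiltonians.

The penalty is modelled on the microlocal cut-off of sheaf theory~\cite[Section~5.2]{KS}, and the comparison combines the saddle point theorem~\cite{rabinowitz} with Struwe's monotonicity argument~\cite{struwe}. We give both in full. No result of symplectic topology is used, not even the classical Eliashberg--Gromov theorem.

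\subsubsection*{Future perspectives}
Suppose that all components have the same exponent $\alpha$ and that one considers only submanifolds on which the map is smooth. Then our results give rigidity for $\alpha>1/2$ and, in large dimension, flexibility for $\alpha\le1/4$; we do not settle the exponents in between. We also leave aside the contact analogue of Theorem~\ref{thm:main}, and the converse problem of approximating Lipschitz solutions of~\eqref{eq:system} by smooth ones.

\subsection*{Structure of the paper}
Section~\ref{sec:notation} fixes the notation and collects three elementary lemmas. Section~\ref{sec:results} contains the statements of the results and their corollaries. In Section~\ref{sec:shifted} we introduce shifted trajectories and prove the rigidity theorem, while Section~\ref{sec:examples} is devoted to the counterexamples. The minimax argument is carried out in Appendix~\ref{app:minimax}.

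\section{Rough forms and symplectic homeomorphisms}\label{sec:notation}

Points of $\R^{2n}$ are written $z=(q,p)=(z^1,\ldots,z^{2n})$, and $\ell^*:=\ell\pm n$ is the index conjugate to $\ell\in\{1,\ldots,2n\}$. The Hamiltonian vector field of $H$ is $X_H:=(\partial_pH,-\partial_qH)$, so that $\dd H(v)=\omega(v,X_H)$. A \emph{trajectory} of a time-dependent $H$ is a solution of $\dot z=X_H(t,z)$. For a path $y$ and an interval $I=[s,t]$ we write $\delta y_I=\delta y_{st}:=y(t)-y(s)$. We denote by $[f]_\alpha$ the H\"older seminorm, and $C^\alpha$ means locally $\alpha$-H\"older (locally Lipschitz if $\alpha=1$).

\subsection{The area of a rough curve}
If $f\in C^\alpha([0,1])$, $g\in C^\beta([0,1])$ and $\alpha+\beta>1$, the Riemann sums of the germ $f(s)\,\delta g_{st}$ converge to the Young integral, and
\begin{equation}\label{eq:young}
\Big|\int_s^t f\,\dd g-f(s)\,\delta g_{st}\Big|\le c(\alpha+\beta)\,[f]_\alpha[g]_\beta\,|t-s|^{\alpha+\beta}.
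\end{equation}
This integral is additive, it is continuous under uniform convergence with bounded seminorms, and it obeys the usual integration by parts and chain rules; see~\cite{young} or~\cite[Section~4.1]{ST}. For functions of several variables, the rough form $\dd f\wedge\dd g$ of~\cite{ST} assigns to an oriented triangle $S$ the number $\int_{\partial S}f\,\dd g$.

\begin{definition}[Young exponents]
We call $\al=(\alpha_1,\ldots,\alpha_{2n})\in(0,1]^{2n}$ a \emph{Young exponent} if $\alpha_\ell+\alpha_{\ell^*}>1$ for every $\ell$. A map with values in $\R^{2n}$ is of class $C^\al$ if its $\ell$-th component is of class $C^{\alpha_\ell}$ for every $\ell$.
\end{definition}

The \emph{area} of a path $y=(q,p)\colon[0,1]\to\R^{2n}$ of class $C^\al$ is
\[
\A(y):=\frac12\int_0^1\omega(y,\dd y)=\frac12\int_0^1(p\cdot\dd q-q\cdot\dd p).
\]
For a loop it equals $\int p\cdot\dd q$ and is invariant under translations.

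\begin{lemma}[dyadic bounds]\label{lem:dyadic}
Let $\al$ be a Young exponent and $L>0$. Let $\Y_L$ be the set of continuous paths $y\colon[0,1]\to\R^{2n}$ such that $y(1)=-y(0)$ and $|\delta y^\ell_I|\le L|I|^{\alpha_\ell}$ for all $\ell$ and all dyadic intervals $I$. Then $\Y_L\subseteq C^\al$, the set $\Y_L$ is compact for uniform convergence, and $\A$ is continuous on it.
\end{lemma}

\begin{proof}
An interval with dyadic endpoints is a union of nonoverlapping dyadic intervals, at most two of each length. Hence $[y^\ell]_{\alpha_\ell}\le 2L/(1-2^{-\alpha_\ell})$. Moreover $2|y^\ell(0)|=|\delta y^\ell_{01}|\le L$. The claims follow from the Arzel\`a--Ascoli theorem and the continuity of the Young integral.
\end{proof}

\subsection{Symplectic homeomorphisms}
We adopt a local definition, which includes those of~\cite{OM,BO}.

\begin{definition}[symplectic homeomorphisms]
A homeomorphism between open subsets of $\R^{2n}$, or between symplectic manifolds, is \emph{symplectic} if every point has a neighbourhood on which it is a uniform limit of smooth symplectic embeddings.
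\end{definition}

\begin{example}[shears]\label{ex:shear}
Let $W$ be a continuously differentiable function on $\R^{2n}$ which depends on at most one variable of each pair $(q^i,p^i)$. Then $z\mapsto z+X_W(z)$ is a homeomorphism, with inverse $z\mapsto z-X_W(z)$. It is a symplectic diffeomorphism if $W$ is smooth. Mollifying $W$, we see that every finite composition of such \emph{shears} is a symplectic homeomorphism.
\end{example}

Let $\varphi$ be a symplectic homeomorphism defined on an open set $D\subseteq\R^{2n}$. We call an open ball $B$ with $\bar B\subseteq D$ \emph{small} if there are symplectic embeddings $\varphi_k$ of a neighbourhood of $\bar B$ such that
\[
d_k:=\max_{\bar B}|\varphi_k-\varphi|\to0 .
\]
Let $h$ be a smooth function on $[0,1]\times\R^{2n}$, equal to a constant outside $[0,1]\times E$ for some compact $E\subseteq B$. We define $\varphi_*h(t,\cdot)$ to be $h(t,\varphi^{-1}(\cdot))$ on $\varphi(B)$ and the same constant elsewhere, and we define $(\varphi_k)_*h$ likewise. The latter function is smooth. Each of its trajectories is either constant or the image under $\varphi_k$ of a trajectory of $h$ in $B$.

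\begin{lemma}[push-forward]\label{lem:push}
One has $(\varphi_k)_*h\to\varphi_*h$ uniformly.
\end{lemma}

\begin{proof}
The function $\varphi_*h$ is uniformly continuous. At a point $\varphi_k(z)$ with $z\in B$, the difference of the two functions is $\varphi_*h(t,\varphi(z))-\varphi_*h(t,\varphi_k(z))$, which tends to zero uniformly. The degree of $\varphi|_B$ at each point of $\varphi(E)$ is $\pm1$, so $\varphi(E)\subseteq\varphi_k(B)$ for large $k$. For such $k$ the two functions agree outside $\varphi_k(B)$.
\end{proof}

\begin{lemma}[loops as trajectories]\label{lem:loop}
Let $\gamma\colon[0,1]\to B$ be a smooth loop in an open ball. There is a smooth $H$, compactly supported in $[0,1]\times B$, whose flow $g^t$ satisfies $g^1=\Id$ and $g^t(\gamma(0))=\gamma(t)$. Moreover,
\begin{equation}\label{eq:loop}
\A(\gamma)=\int_0^1H(t,\gamma(t))\,\dd t .
\end{equation}
\end{lemma}

\begin{proof}
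Take $\chi\in C_c^\infty(B)$ equal to one near the convex hull of $\gamma$. For fixed $t$, let $(f_t^u)_{u\in\R}$ be the flow of $G_t(z):=\chi(z)\,\omega(z,\gamma(t)-\gamma(0))$, and put $g^t:=f_t^1$. Then $g^0=g^1=\Id$ and $g^t(\gamma(0))=\gamma(t)$. The isotopy $g^t$ is generated by $H(t,\cdot):=\int_0^1(\partial_tG_t)\circ f_t^{-u}\,\dd u$.

Consider the function $z\mapsto\A(t\mapsto g^t(z))-\int_0^1H(t,g^t(z))\,\dd t$. Since all trajectories are closed, its derivative in a direction $v$ is $\int_0^1(\omega(v_t,X_H)-\dd H(v_t))\,\dd t=0$, where $v_t:=Dg^t(z)v$. It vanishes outside $B$, hence everywhere, and~\eqref{eq:loop} follows.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{Rigidity}
The following theorem is proved in Section~\ref{sec:shifted}.

\begin{theorem}[Eliashberg--Gromov theorem for rough forms]\label{thm:main}
Let $\al$ be a Young exponent and let $\varphi=(Q,P)$ be a symplectic homeomorphism of class $C^\al$ on an open set $D\subseteq\R^{2n}$. Then
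\begin{equation}\label{eq:main}
\int_\gamma P\cdot\dd Q=\int_\gamma p\cdot\dd q
\end{equation}
for every Lipschitz loop $\gamma$ contractible in $D$. In particular, \eqref{eq:system} holds as an identity between rough $2$-forms.
\end{theorem}

\begin{remark}[Z\"ust integrals]
Let $f\in C^a(D)$ with $a+\alpha_\ell+\alpha_{\ell^*}>2$ for all $\ell$. The Z\"ust integral of $f\,\dd P^i\wedge\dd Q^i$ over a triangle $S\subseteq D$ is the limit of the sums $\sum_j f(z_j)\int_{\partial S_j}P^i\,\dd Q^i$, where $(S_j)$ runs over the dyadic subdivisions of $S$ and $z_j\in S_j$. Thus~\eqref{eq:main} gives $\sum_i\int_Sf\,\dd P^i\wedge\dd Q^i=\int_Sf\omega$.
\end{remark}

\begin{corollary}[submanifolds]\label{cor:relative}
Let $\varphi\colon(M,\omega)\to(M',\omega')$ be a symplectic homeomorphism of class $C^\alpha$ with $\alpha>1/2$ or, more generally, of class $C^\al$ in suitable Darboux charts, where $\al$ is a Young exponent. If $X\subseteq M$ is a smooth submanifold and $\varphi|_X$ is continuously differentiable, then $(\varphi|_X)^*\omega'=\omega|_X$.
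\end{corollary}

\begin{proof}
By~\eqref{eq:main} and Stokes' theorem, these two continuous forms have the same integral over every sufficiently small smooth disc in $X$.
\end{proof}

The Heisenberg group is $\R^{2n}\times\R$ with the horizontal distribution $\dd t=p\cdot\dd q$. The Carnot--Carath\'eodory distance between $(z,t)$ and $(z',t')$ is comparable to $|z'-z|+|t'-t-p\cdot(q'-q)|^{1/2}$.

\begin{corollary}[action function]
Let $\varphi=(Q,P)$ be a symplectic homeomorphism of class $C^\alpha$, $\alpha>1/2$, on a convex open set $D$. There is a function $S\colon D\to\R$ such that, for $z,z'$ in any compact subset of $D$,
\begin{equation}\label{eq:action}
S(z')-S(z)=P(z)\cdot(Q(z')-Q(z))-p\cdot(q'-q)+O(|z'-z|^{2\alpha}).
\end{equation}
The lift $(z,t)\mapsto(\varphi(z),t+S(z))$ is locally $\alpha$-H\"older for the Carnot--Carath\'eodory distance.
\end{corollary}

\begin{proof}
Fix $z_0\in D$ and let $S(z)$ be the integral of $P\cdot\dd Q-p\cdot\dd q$ over the segment from $z_0$ to $z$. By~\eqref{eq:main}, $S(z')-S(z)$ is the integral of the same form over the segment from $z$ to $z'$, so~\eqref{eq:action} follows from~\eqref{eq:young}. The last claim is obtained by inserting~\eqref{eq:action} in the expression for the distance.
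\end{proof}

\subsection{Flexibility}
The next two results are proved in Section~\ref{sec:examples}. They show that the condition $\alpha_\ell+\alpha_{\ell^*}>1$ cannot be relaxed to $\alpha_\ell+\alpha_{\ell^*}\ge1$ in Theorem~\ref{thm:main}, nor to $\alpha_\ell+\alpha_{\ell^*}>1-\eps$ in Corollary~\ref{cor:relative}.

\begin{theorem}[the critical line]\label{thm:critical}
Let $\alpha,\beta\in(0,1)$ with $\alpha+\beta=1$. Assume that $n\ge2$ if $\alpha\ne\beta$, and that $n$ is large enough if $\alpha=\beta$. There are a symplectic homeomorphism $(Q,P)$ of $\R^{2n}$ with $Q\in C^\alpha$, $P\in C^\beta$ and a smooth loop $\gamma$ with $\int_\gamma p\cdot\dd q=0$, such that the Riemann sums of $P\cdot\dd Q$ along $\gamma$ converge to a nonzero limit as the mesh tends to zero.
\end{theorem}

\begin{theorem}[smooth images]\label{thm:smooth}
There is an integer $m$ with the following property. Give $\R^{4}\times\R^{2m}$ the coordinates $(q,p,x,y)$ and the symplectic form $\sum_i\dd p^i\wedge\dd q^i+\sum_j\dd y^j\wedge\dd x^j$. For every $\tau\in[1/4,1/2)$ there is a symplectic homeomorphism $\varphi=(Q,P,X,Y)$ of this space such that
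\[
Q=q,\qquad P\in C^{1/2-\tau},\qquad X\in C^{\tau},\qquad Y\in C^{1/2},
\]
and $\varphi(q,0,0,0)=(q,(0,q^1),0,0)$ for all $q\in[0,1]^2$.
\end{theorem}

Here an isotropic square is mapped onto a parallelogram of symplectic area one. The exponents of $Q$ and $P$ add up to more than one, and those of $X$ and $Y$ add up to $\tau+1/2$. For $\tau=1/4$ the whole map is of class $C^{1/4}$.

\section{Shifted trajectories}\label{sec:shifted}

\subsection{Shifts and their cost}
Fix a Young exponent $\al$, a number $L\ge1$ and an integer $J\ge0$. Let $\dya_J$ be the set of dyadic subintervals of $[0,1]$ of length at least $2^{-J}$. A \emph{shift} is a collection $w=(w_I)_{I\in\dya_J}$ of vectors of $\R^{2n}$. We associate with it a step function and a \emph{cost},
\[
w(t):=\sum_{I\in\dya_J,\ I\ni t}w_I,\qquad
\Theta(w):=L\sum_{I\in\dya_J}\sum_{\ell=1}^{2n}|I|^{\alpha_{\ell^*}}|w_I^\ell| .
\]
Since $|I|\le|I|^{\alpha_{\ell^*}}$, we have
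\begin{equation}\label{eq:L1}
\int_0^1|w(t)|\,\dd t\le\Theta(w).
\end{equation}
A \emph{monotone family} is a family of Hamiltonians $F_s=F-sK$, $s\in[0,1]$, where $F$ and $K$ are smooth on $[0,1]\times\R^{2n}$ and constant outside a compact set, and $K\ge0$.

\begin{definition}[shifted trajectories]\label{def:shifted}
A \emph{shifted trajectory} of a monotone family is a triple $(s,y,w)$, where $s\in[0,1]$, $w$ is a shift and $y\colon[0,1]\to\R^{2n}$ is a Lipschitz path with $y(1)=-y(0)$, such that
\begin{enumerate}[(i)]
\item $\dot y(t)=X_{F_s}(t,y(t)+w(t))$ for almost every $t$;
\item $|\delta y_I^\ell|\le(1+s)L|I|^{\alpha_\ell}$ for all $I\in\dya_J$ and all $\ell$, with equality if $w_I^{\ell^*}\ne0$.
\end{enumerate}
\end{definition}

These are the conditions for a critical point in $(y,w)$ of the \emph{action}
\[
\Phi_s(y,w):=\A(y)-\int_0^1F_s(t,y(t)+w(t))\,\dd t+(1+s)\Theta(w).
\]
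The antiperiodic boundary condition makes the quadratic form $\A$ nondegenerate. The action is affine in $s$, and we call its slope the \emph{defect}:
\[
\Delta(y,w):=\int_0^1K(t,y(t)+w(t))\,\dd t+\Theta(w)\ge0 .
\]

\begin{lemma}[absence of shifts]\label{lem:noshift}
Suppose that $|\delta z_I^\ell|<L|I|^{\alpha_\ell}$ for all $s\in[0,1]$, all $I\in\dya_J$, all $\ell$ and all trajectories $z$ of $F_s$. Then $w=0$ for every shifted trajectory $(s,y,w)$.
\end{lemma}

\begin{proof}
Otherwise let $I$ be a shortest interval with $w_I\ne0$. Two dyadic intervals are either nested or nonoverlapping, so $w(t)$ equals a constant $\bar w$ in the interior of $I$. By~(i), $y+\bar w$ is a trajectory of $F_s$ on $I$. Hence $|\delta y^\ell_I|<L|I|^{\alpha_\ell}$ for all $\ell$, which contradicts the equality in~(ii).
\end{proof}

The next result is proved in Appendix~\ref{app:minimax}. It is essential that its bounds depend neither on $J$ nor on the derivatives of the Hamiltonians.

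\begin{theorem}[comparison]\label{thm:comparison}
Let $F_s$ and $\tilde F_s$ be monotone families with $|F_s-\tilde F_s|\le\eps$ everywhere, for all $s$. Suppose that every shifted trajectory of $\tilde F_s$ has zero action. Then $F_s$ has a shifted trajectory $(s,y,w)$ with
\[
|\Phi_s(y,w)|\le\eps\qquad\text{and}\qquad\Delta(y,w)\le2\eps .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: reductions.}
A contractible Lipschitz loop is the boundary of a Lipschitz map of a square into $D$. Subdividing the square and using additivity, we may assume that $\gamma$ lies in a small ball $B$. Mollification does not increase the Lipschitz constant of $\gamma$, so by continuity of the Young integral we may assume that $\gamma$ is smooth. We also decrease the exponents slightly, so that $\al$ is still a Young exponent and $\alpha_\ell<1$ for all $\ell$.

Put $z_0:=\gamma(0)$. Composing with translations, we arrange that $\varphi(z_0)=\varphi_k(z_0)=0$ for all $k$. Let $H$ and $g^t$ be given by Lemma~\ref{lem:loop}, and set
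\[
V:=1+\max|\nabla H|,\qquad L:=1+V\max_\ell\,[\varphi^\ell]_{\alpha_\ell},
\]
where gradients are taken in the space variable and the seminorms are taken on $\bar B$. We must prove that $\A(\varphi\circ\gamma)=\A(\gamma)$.

\emph{Step 2: the monotone families.}
Fix $\rho>0$ with $\bar B(z_0,2\rho)\subseteq B$. Choose a smooth $b\colon\R^{2n}\to[0,1]$ which vanishes exactly on $\bar B(z_0,\rho)$ and equals one outside $B(z_0,2\rho)$, and let $\psi^t$ be its Hamiltonian flow. Since $\varphi$ is injective,
\[
r:=\min\{|\varphi(z)|:\ z\in\bar B\setminus B(z_0,\rho)\}>0 .
\]
Put $h(t,z):=\mu\,b((g^t)^{-1}(z))$, where $\mu>0$ is so small that $|\nabla h|\le1$ and
\begin{equation}\label{eq:mu}
|\varphi(\psi^{-s\mu}(z))-\varphi(z)|\le r\qquad\text{for all $z\in\bar B$ and $s\in[0,1]$.}
\end{equation}
The flow of $H-sh$ is $g^t\circ\psi^{-s\mu t}$. Its trajectories have speed at most $V$. The one starting at $z_0$ is $\gamma$, and $h(t,\gamma(t))=0$. Define
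\[
F^k:=(\varphi_k)_*H,\qquad K^k:=(\varphi_k)_*h,\qquad F^k_s:=F^k-sK^k .
\]
By Lemma~\ref{lem:push}, $F^k\to F:=\varphi_*H$ and $K^k\to K:=\varphi_*h$ uniformly.

\emph{Step 3: for fixed $J$ and large $k$, every shifted trajectory of $F^k_s$ has zero action.}
Suppose that $2d_k<2^{-J}$ and $4d_k<r$. A nonconstant trajectory of $F^k_s$ has the form $\varphi_k\circ z$, where $z$ is a $V$-Lipschitz path in $B$. For $I\in\dya_J$ we get
\[
|\delta(\varphi_k^\ell\circ z)_I|\le(L-1)|I|^{\alpha_\ell}+2d_k<L|I|^{\alpha_\ell}.
\]
By Lemma~\ref{lem:noshift}, a shifted trajectory $(s,y,w)$ has $w=0$. So $y$ is an ordinary trajectory with $y(1)=-y(0)$.

We claim that $y(0)=0$. This is clear if $y$ is constant. Otherwise $y(0)=\varphi_k(z)$ and $y(1)=\varphi_k(\psi^{-s\mu}(z))$ for some $z\in B$, and~\eqref{eq:mu} gives
\[
2|\varphi(z)|\le|y(1)-y(0)|+2d_k\le r+4d_k<2r .
\]
Hence $z\in B(z_0,\rho)$. The flow $\psi^t$ fixes such a point, so $y(1)=y(0)$ and the claim follows.

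Therefore $y=\varphi_k\circ\gamma$. Since $\varphi_k$ is smooth and symplectic on $B$, Stokes' theorem gives $\A(y)=\A(\gamma)$. The action is thus $\A(\gamma)-\int_0^1H(t,\gamma(t))\,\dd t$, which is zero by~\eqref{eq:loop}.

\emph{Step 4: the limit $k\to\infty$.}
Given $k$, let $C_k$ be a bound for $|\nabla F^k_s|$, valid for all $s$. As $\alpha_\ell<1$, we can choose $J=J(k)$ so that
\begin{equation}\label{eq:fine}
C_k|I|\le 2L|I|^{\alpha_\ell}\qquad\text{for all $\ell$, whenever $|I|<2^{-J}$.}
\end{equation}
Next choose $k'\ge k$ so large that Step~3 applies to $F_s^{k'}$ with this $J$. The numbers $\eps_k:=\sup_s\sup|F^k_s-F^{k'}_s|$ tend to zero. Theorem~\ref{thm:comparison} provides a shifted trajectory $(s_k,y_k,w_k)$ of $F^k_s$ with action in $[-\eps_k,\eps_k]$ and defect at most $2\eps_k$. Together with~\eqref{eq:L1}, this gives
\begin{gather}
\int_0^1|w_k(t)|\,\dd t+\int_0^1K^k(t,y_k+w_k)\,\dd t\le2\eps_k,\label{eq:small}\\
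\Big|\A(y_k)-\int_0^1F^k(t,y_k+w_k)\,\dd t\Big|\le5\eps_k.\label{eq:balance}
\end{gather}

Moreover $y_k\in\Y_{2L}$. Indeed, the increments over the intervals of $\dya_J$ are bounded by Definition~\ref{def:shifted}(ii), and those over shorter intervals by~\eqref{eq:fine}, because $y_k$ is $C_k$-Lipschitz. By Lemma~\ref{lem:dyadic}, a subsequence of $y_k$ converges uniformly to some $y^\rho\in\Y_{2L}$, and $\A(y_k)\to\A(y^\rho)$ along it. By~\eqref{eq:small}, $y_k+w_k\to y^\rho$ in $L^1$. The functions $F$ and $K$ are bounded and uniformly continuous, so~\eqref{eq:small} and~\eqref{eq:balance} yield
\begin{equation}\label{eq:limit}
\int_0^1K(t,y^\rho(t))\,\dd t=0,\qquad\A(y^\rho)=\int_0^1F(t,y^\rho(t))\,\dd t .
\end{equation}

\emph{Step 5: the limit $\rho\to0$.}
The first identity in~\eqref{eq:limit} means that $y^\rho(t)\in\varphi(g^t(\bar B(z_0,\rho)))$ for every $t$. Hence $y^\rho\to\varphi\circ\gamma$ uniformly as $\rho\to0$. Neither $L$ nor $F$ depends on $\rho$. By Lemma~\ref{lem:dyadic} we may pass to the limit in the second identity, and we obtain
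\[
\A(\varphi\circ\gamma)=\int_0^1F(t,\varphi(\gamma(t)))\,\dd t=\int_0^1H(t,\gamma(t))\,\dd t=\A(\gamma).
\]
This proves the theorem. \qed

\section{More irregular maps}\label{sec:examples}

We use two classical facts. The first is Whitney's extension theorem~\cite[Chapter~VI, Theorem~4]{stein}. Let $E\subseteq\R^d$ be compact and $a\in(0,1]$, and let $f\colon E\to\R$ and $G\colon E\to\R^d$ satisfy, for $u,v\in E$,
\begin{equation}\label{eq:whitney}
\begin{gathered}
|G(v)-G(u)|\le C|v-u|^a,\\
|f(v)-f(u)-G(u)\cdot(v-u)|\le C|v-u|^{1+a}.
\end{gathered}
\end{equation}
Then $f$ extends to a function on $\R^d$ whose gradient is $a$-H\"older and equals $G$ on $E$.

The second is the existence of \emph{$\beta$-snowflakes}, that is, of maps $\sigma$ for which $|\sigma(u)-\sigma(v)|$ is comparable to $\operatorname{dist}(u,v)^\beta$. For each $\beta\in(1/2,1)$, a closed von Koch curve with similarity ratio $4^{-\beta}$ gives a $\beta$-snowflake from the circle to $\R^2$; see~\cite{assouad,rohde}. By Assouad's embedding theorem~\cite{assouad}, there is a $1/2$-snowflake from $[0,1]^2$ to some $\R^m$.

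\subsection{Two shears}
\begin{proof}[Proof of Theorem~\ref{thm:critical} for $\alpha\neq\beta$]
Taking products with the identity, we may assume that $n=2$. Suppose first that $\beta>1/2$. Let $c(t):=(\cos t,\sin t)$, and let $\sigma\colon\R/2\pi\mathbb Z\to\R^2\setminus\{0\}$ be a $\beta$-snowflake with winding number one around the origin. The integral $\int_0^{2\pi}\sigma\cdot\dd c$ changes sign when $\sigma$ is rotated by $\pi$. After a suitable rotation we may therefore assume that it vanishes.

On the unit circle, prescribe the values $W(c(t)):=\int_0^t\sigma\cdot\dd c$ and the gradient $\sigma(t)$. These data satisfy~\eqref{eq:whitney} with $a=\beta$. We get a function $W$ on $\R^2$ with $\nabla W\in C^\beta$ and $\nabla W\circ c=\sigma$.

Let $\vartheta(t)$ be a continuous argument of $\sigma(t)$, and let $G(p):=(-p^2,p^1)/|p|^2$ be the gradient of the angle. On the image of $\sigma$, prescribe the values $f(\sigma(t)):=\vartheta(t)-t$ and the gradient $G$. For $|t-s|\le\pi$ we have
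\[
|\delta(f\circ\sigma)_{st}-G(\sigma(s))\cdot\delta\sigma_{st}|\le C|\delta\sigma_{st}|^2+|t-s|\le C'|\delta\sigma_{st}|^{1/\beta}.
\]
So~\eqref{eq:whitney} holds with $a=1/\beta-1$, and $f$ extends to $\R^2$ with $\nabla f\in C^{1/\beta-1}$.

By Example~\ref{ex:shear}, the formulas
\[
P:=p+\nabla W(q),\qquad Q:=q+\nabla f(P)
\]
define a symplectic homeomorphism, with $P\in C^\beta$ and $Q\in C^{1-\beta}$. The loop $\gamma:=(c,0)$ has zero area. Its image $(c+G\circ\sigma,\sigma)$ is of class $C^\beta$ with $\beta>1/2$, so the Riemann sums converge to a Young integral. Integration by parts and the chain rule give
\[
\int_\gamma P\cdot\dd Q=\int_0^{2\pi}\sigma\cdot\dd c-\int_0^{2\pi}G(\sigma)\cdot\dd\sigma=-2\pi .
\]
The case $\beta<1/2$ follows by composing with $(Q,P)\mapsto(P,-Q)$.
\end{proof}

\subsection{Three shears}
\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\sigma\colon[0,1]^2\to\R^m$ be a $1/2$-snowflake, extended to a bounded $1/2$-H\"older map on $\R^2$, and write $e(q):=(0,q^1)$.

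On the graph $\{(q,\sigma(q)):q\in[0,1]^2\}$, prescribe the values $f=0$ and the gradient $(e(q),0)$. Since $|q-q'|\le C|\sigma(q)-\sigma(q')|^2$, these data satisfy~\eqref{eq:whitney} with $a=1$. We obtain a function $f(q,x)$ and a Lipschitz shear
\[
T(q,p,x,y):=(q,\,p+\partial_qf,\,x,\,y+\partial_xf).
\]

Taking differences of mollifications at consecutive dyadic scales, we write $\sigma=\sum_{j\ge0}\sigma_j$ with $|D^i\sigma_j|\le C2^{j(i-1/2)}$ for $i=0,1,2$. Let $\kappa:=1/(4\tau)\in(1/2,1]$, let $\chi\in C_c^\infty(\R^m)$ be equal to one near the origin, and set
\[
W(q,y):=\sum_{j\ge0}W_j(q,y),\qquad W_j(q,y):=\chi(2^{j\kappa}y)\,y\cdot\sigma_j(q).
\]
For $i+l\le2$ we have $|\partial_q^i\partial_y^lW_j|\le C2^{j(i+\kappa l-\kappa-1/2)}$. Hence $W$ is continuously differentiable, with $\partial_qW(q,0)=0$ and $\partial_yW(q,0)=\sigma(q)$.

Given two points $(q,y)$ and $(q',y')$, put $d:=|q-q'|+|y-y'|^{1/\kappa}$ and denote by $\delta$ the increment between them. The same bounds give
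\begin{align*}
|\delta(\partial_yW_j)|&\le C2^{-j/2}\min\{1,(2^jd)^\kappa\},\\
|\delta(\partial_qW_j)|&\le C2^{-j(\kappa-1/2)}\min\{1,(2^jd)^\kappa\}.
\end{align*}
Both $1/2$ and $\kappa-1/2$ lie in $(0,\kappa)$, so summing over $j$ we find
\begin{equation}\label{eq:W}
|\delta(\partial_yW)|\le Cd^{1/2},\qquad|\delta(\partial_qW)|\le Cd^{\kappa-1/2}.
\end{equation}

Consider the shear $\Psi(q,p,x,y):=(q,\,p-\partial_qW,\,x+\partial_yW,\,y)$ and the symplectic homeomorphism $\varphi:=\Psi^{-1}\circ T\circ\Psi$. All three factors preserve $q$, and for $q\in[0,1]^2$ they act as follows:
\[
(q,0,0,0)\overset{\Psi}{\longmapsto}(q,0,\sigma(q),0)\overset{T}{\longmapsto}(q,e(q),\sigma(q),0)\overset{\Psi^{-1}}{\longmapsto}(q,e(q),0,0).
\]

To check the regularity, take two points at distance $\eta\le1$. For them $d\le2\eta$. By~\eqref{eq:W} and the Lipschitz continuity of $\nabla f$, their images under $T\circ\Psi$ satisfy
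\begin{equation}\label{eq:two}
|\delta q|\le\eta,\qquad|\delta x|+|\delta y|\le C\eta^{1/2},\qquad|\delta p|\le C\eta^{\kappa-1/2}.
\end{equation}
For these images $d\le C\eta^{1/(2\kappa)}=C\eta^{2\tau}$. Applying~\eqref{eq:W} once more, we conclude that $|\delta Y|\le C\eta^{1/2}$, $|\delta X|\le C\eta^\tau$ and $|\delta P|\le C\eta^{2\tau(\kappa-1/2)}=C\eta^{1/2-\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical} for $\alpha=\beta=1/2$]
It suffices to treat $n=m+2$. Take $\kappa=1$ in the previous proof. By~\eqref{eq:two}, the symplectic homeomorphism $T\circ\Psi$ is of class $C^{1/2}$. Let $\gamma$ be a circle in the square $[0,1]^2\times\{0\}$; it has zero area. Along its image we have $y=0$ and $p=e(q)$. The Riemann sums in question are therefore those of $\int_\gamma q^1\,\dd q^2$, which is not zero.
\end{proof}

\appendix

\section{Proof of the comparison theorem}\label{app:minimax}

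We identify $(q,p)$ with $p+iq\in\mathbb C^n$, so that $\omega(u,v)=\operatorname{Im}(\bar u\cdot v)$. The functions $e^{2\pi i\nu t}$, $\nu\in\mathbb Z+\frac12$, are antiperiodic and form an orthonormal basis of $L^2(0,1)$. For $N\ge1$ let $E_N$ be the space of paths $y=\sum_{|\nu|\le N}e^{2\pi i\nu t}y_\nu$ with $y_\nu\in\mathbb C^n$, and let $\Pi_N$ be the orthogonal projection onto it. On $E_N$ one has
\[
\A(y)=\pi\sum_\nu\nu|y_\nu|^2 .
\]
Let $E_N^-$ be the subspace of negative frequencies, and let $V_N:=E_N\times(\R^{2n})^{\dya_J}$.

Replacing $|w_I^\ell|$ by $(|w_I^\ell|^2+N^{-2})^{1/2}$ in the definition of $\Theta$, we obtain smooth functions $\Phi^N_s$ and $\Delta^N\ge0$ on the finite-dimensional space $V_N$. They satisfy
\begin{equation}\label{eq:affine}
\Phi^N_{s'}-\Phi^N_s=(s'-s)\Delta^N .
\end{equation}
The corresponding objects for the family $\tilde F_s$ carry a tilde. Steps 1--3 apply to both families.

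\emph{Step 1: limits of critical points.}
Let $(y_N,w_N)$ be a critical point of $\Phi^N_{s_N}$, for a sequence of indices $N\to\infty$, and suppose that the critical values are bounded. We show that a subsequence of $(s_N,y_N,w_N)$ converges to a shifted trajectory, with convergence of the actions and of the defects.

Since $E_N$ is a complex subspace invariant under differentiation, the critical point equations read
\begin{gather}
\dot y_N=\Pi_N X_{F_{s_N}}(\cdot,y_N+w_N),\label{eq:EL1}\\
\int_I\partial_\ell F_{s_N}(t,y_N+w_N)\,\dd t=(1+s_N)L|I|^{\alpha_{\ell^*}}\frac{w_{N,I}^\ell}{(|w_{N,I}^\ell|^2+N^{-2})^{1/2}}.\label{eq:EL2}
\end{gather}
By~\eqref{eq:EL1} and antiperiodicity, $y_N$ is bounded in $W^{1,2}$. So $\A(y_N)$ is bounded. As the critical values are bounded, so are the costs, and hence the shifts $w_N$. Along a subsequence, $s_N\to s$, $w_N\to w$ and $y_N\to y$ uniformly.

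By~\eqref{eq:EL1} again, $\dot y_N\to X_{F_s}(\cdot,y+w)$ in $L^2$. This gives Definition~\ref{def:shifted}(i), and the convergence of the actions and of the defects. The left hand side of~\eqref{eq:EL2} tends to $\pm\delta y_I^{\ell^*}$. The fraction on the right has modulus at most one, and its modulus tends to one if $w_I^\ell\ne0$. This gives Definition~\ref{def:shifted}(ii).

\emph{Step 2: minimax values.}
Let $\Gamma_N$ be the set of continuous maps $g\colon E_N^-\to V_N$ which agree with $y\mapsto(y,0)$ outside a compact set, and put
\[
c_N(s):=\inf_{g\in\Gamma_N}\max\,\Phi_s^N\circ g .
\]
The maximum exists because $\Phi^N_s(y,0)\to-\infty$ as $y\to\infty$ in $E_N^-$. By degree theory, the $E_N^-$-component of each $g\in\Gamma_N$ vanishes somewhere. At such a point $\Phi_s^N\circ g\ge-\sup|F_s|$, so $c_N(s)$ is finite. By~\eqref{eq:affine}, $c_N$ is nondecreasing.

Fix $N$ and $s$, write $\Phi:=\Phi_s^N$ and $c:=c_N(s)$, and let $Z$ be the set of critical points of $\Phi$ at level $c$. A sequence along which $\Phi$ and $\nabla\Phi$ are bounded is itself bounded. Indeed, $\nabla_y\Phi$ differs by a bounded term from an invertible linear function of $y$; this bounds $y$, and the bound on $\Phi$ then bounds $w$. In particular $Z$ is compact.

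Let $\zeta\colon\R\to[0,1]$ be smooth, equal to zero below $c-2$ and to one above $c-1$. The vector field $-\zeta(\Phi)\nabla\Phi$ has at most linear growth, so its time-one map $R$ is defined on all of $V_N$. It does not increase $\Phi$, and $R\circ g\in\Gamma_N$ for $g\in\Gamma_N$. We claim that for every open set $U\supseteq Z$ there is $\eps_0>0$ such that
\begin{equation}\label{eq:deform}
R(\{\Phi\le c+\eps_0\})\subseteq\{\Phi<c-\eps_0\}\cup U .
\end{equation}
If not, for every $j\ge1$ there is a flow line, defined on $[0,1]$, which lies in $\{|\Phi-c|\le1/j\}$ and ends outside $U$. Along it $\int_0^1|\nabla\Phi|^2\le2/j$. So its length is at most $(2/j)^{1/2}$, and it contains a point where $|\nabla\Phi|^2\le2/j$. A subsequence of these points converges to a point of $Z$, and so do the corresponding endpoints. This contradiction proves~\eqref{eq:deform}.

If $Z$ were empty, \eqref{eq:deform} with $U=\emptyset$ would contradict the definition of $c$. Thus $c_N(s)$ is a critical value of $\Phi_s^N$ for every $s$.

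\emph{Step 3: monotonicity.}
Since $c_N$ is nondecreasing, it has a point of differentiability $s\in(0,1)$ with $c_N'(s)\le c_N(1)-c_N(0)$. Keeping the notation of Step~2 for this $s$, we claim that $\Delta^N\le c_N'(s)$ at some point of $Z$.

Otherwise, by compactness, $Z\subseteq U:=\{\Delta^N>\lambda\}$ for some $\lambda>c_N'(s)$. Let $\eps_0$ be as in~\eqref{eq:deform}. For small $\eta>0$ choose $g\in\Gamma_N$ with $\Phi\circ g\le c+\eta^2\le c+\eps_0$. At each point of the image of $R\circ g$, either $\Phi<c-\eps_0$, or $\Phi\le c+\eta^2$ and $\Delta^N>\lambda$. By~\eqref{eq:affine},
\[
c_N(s-\eta)\le\max\{c-\eps_0,\ c+\eta^2-\lambda\eta\}.
\]
Letting $\eta\to0$ we get $c_N'(s)\ge\lambda$, a contradiction.

\emph{Step 4: conclusion.}
By hypothesis $|c_N(s)-\tilde c_N(s)|\le\eps$. The numbers $\tilde c_N(s)$ are bounded uniformly in $N$ and $s$: from below by Step~2, and from above by testing with $g(y)=(y,0)$. They are critical values, and all shifted trajectories of $\tilde F_s$ have zero action. By Step~1, $\tilde c_N\to0$ uniformly on $[0,1]$. Hence $\sup_s|c_N(s)|\le\eps+o(1)$ as $N\to\infty$.

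By Step~3 there are $s_N\in(0,1)$ and critical points $(y_N,w_N)$ of $\Phi^N_{s_N}$ with
\[
|\Phi^N_{s_N}(y_N,w_N)|\le\eps+o(1),\qquad\Delta^N(y_N,w_N)\le c_N(1)-c_N(0)\le2\eps+o(1).
\]
A last application of Step~1 gives the shifted trajectory required in Theorem~\ref{thm:comparison}. \qed

\end{document}
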